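\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\sfS}{\mathsf S}
\newcommand{\vn}{\mathsf v}
\newcommand{\en}{\mathsf e}
\newcommand{\ty}{\mathsf t}
\newcommand{\tpi}{{\tilde\pi}}
\newcommand{\tL}{\widetilde L}
\newcommand{\hL}{\widehat L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

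\title{Sample Complexity of Correlation Detection\\ in \ER{} Graphs at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test whether two \ER{} graphs are independent or correlated through a hidden permutation, given one random induced subgraph of each. Huang and Yang found the sharp sample size for equal samples from graphs of equal, polynomially large average degree. We determine it for all pairs of edge densities, all correlations and unequal samples. For sparse graphs a second threshold appears, governed by Otter's constant, and below both thresholds the optimal error can converge to a nontrivial constant. We identify this constant as the error in an explicit limit experiment, made of Gaussian tree counts and Poisson collections of rare subgraphs.
\end{abstract}

\tableofcontents

\section{Introduction}

Two networks on the same population are often recorded without a common labelling. Graph alignment asks for the hidden correspondence, and correlation detection asks whether there is one. The standard model for both problems goes back to~\cite{PG}. We allow the two graphs to have different densities.

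\begin{definition}[Correlated \ER{} graphs]
Let $\pi$ be a uniform permutation of $[n]$. Two graphs $\mathbf G_1,\mathbf G_2$ on $[n]$ have law $\cG(n,p_1,p_2,\rho)$ if, given $\pi$, the pairs of edge indicators $(\mathbf G_1(e),\mathbf G_2(\pi(e)))$, $e\in\binom{[n]}2$, are independent, with means $p_1,p_2$ and correlation coefficient $\rho$.
\end{definition}

As in~\cite{BCLSS,WXY}, the two hypotheses are:
\begin{itemize}
\item $\mathcal H_0$: the graphs $\mathbf G_1\sim\cG(n,p_1)$ and $\mathbf G_2\sim\cG(n,p_2)$ are independent;
\item $\mathcal H_1$: the pair $(\mathbf G_1,\mathbf G_2)$ has law $\cG(n,p_1,p_2,\rho)$.
\end{itemize}

\subsection{Graph sampling}

We use the sampling scheme of Huang and Yang~\cite{HY}. For $i=1,2$ independently, we choose $s_i$ vertices uniformly and observe the subgraph $G_i$ of $\mathbf G_i$ that they induce. Since $\pi$ is uniform, we may take $V(G_i)=[s_i]$. Let $\cQ$ and $\cP$ be the laws of $(G_1,G_2)$ under $\mathcal H_0$ and $\mathcal H_1$. The smallest sum of the two error probabilities is $1-\TV(\cP,\cQ)$, so detection with vanishing error is possible exactly when $\TV(\cP,\cQ)\to1$.

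All parameters may depend on $n$ in an arbitrary way, and $\rho\ne0$ may have either sign. Complementing a graph changes the sign of $\rho$, so we assume $0<p_1,p_2\le1/2$ without loss of generality.

\subsection{Main results}

Let $q_i=1-p_i$, and let $I$ be the mutual information between two corresponding edge indicators. Put
\begin{gather*}
p_{11}=p_1p_2+\rho\sqrt{p_1q_1p_2q_2},\qquad
\gamma=\frac{p_{11}}{p_1p_2}-1,\qquad
b=\frac{\log(1+\gamma_+)}{\log n},\\
r=\frac{s_1s_2}{n},\qquad \theta=\frac{\sqrt{s_1s_2}}{n}.
\end{gather*}
Thus $r$ is the mean overlap of the samples and $\theta$ is the sampled fraction.

For fixed $x>0$, the largest edge-to-vertex ratio of a subgraph of $\cG(N,x/N)$ converges in probability to a constant $\varrho(x)$~\cite{AS}. The function $\varrho$ is continuous and strictly increasing on $[1,\infty)$ with $\varrho(1)=1$~\cite[Section~2.1]{DD}, and $\varrho(x)/x\to1/2$ as $x\to\infty$~\cite[Section~4.3]{HY}. Hence
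\[
C(b)=\begin{cases}2,&b=0,\\ b\,\varrho^{-1}(1/b),&0<b\le1,\\ b,&b\ge1,\end{cases}
\]
is continuous and bounded away from zero. Define
\[
\Lambda=\frac{s_1s_2\,I}{C(b)\,n\log n}.
\]
Huang and Yang~\cite[Theorem~1]{HY} proved that $\TV(\cP,\cQ)$ jumps from $0$ to $1$ at $\Lambda=1$. They assume $s_1=s_2$, $\rho>0$, $p_1=p_2=n^{-a+o(1)}$ and $\gamma=n^{b'+o(1)}$, where either $b'\le0$ and $a-b'<1/2$, or $0<b'\le a$ and $2a-b'<1$. In particular $a<1$.

Our first theorem gives the sample complexity without these assumptions. Let $R(x)$ be the generating function of unlabelled rooted trees, counted by vertices. Its radius of convergence is Otter's constant $\alpha\approx0.338$, and $R(\alpha)=1$~\cite{Otter}.

\begin{theorem}[Sample complexity]\label{thm:sample}
Let $p=\min\{p_1,p_2\}$ and fix $\delta\in(0,1)$.
\begin{enumerate}
\item[(i)] Suppose $p\ge n^{-1-o(1)}$, and put
\[
s_\star^2=\min\Big\{\frac{C(b)\,n\log n}{I},\ \frac{\alpha n^2}{\rho^2}\Big\}.
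\]
If $s_1s_2\ge(1+\delta)s_\star^2$, then $\TV(\cP,\cQ)\to1$. If $s_1s_2\le(1-\delta)s_\star^2$, then $\limsup\TV(\cP,\cQ)<1$.
\item[(ii)] Suppose $p\le n^{-1-\delta}$. Then $\TV(\cP,\cQ)\to1$ if and only if $n^2p\to\infty$, $\rho\to1$ and $\theta\to1$.
\end{enumerate}
\end{theorem}

Up to passing to subsequences, the two cases cover every density. For example, if $p_1=p_2=\lambda/n$ and $\lambda,\rho>0$ are fixed, the critical sampled fraction is $\min\{(\lambda\rho)^{-1/2},\sqrt\alpha/\rho\}$.

The next two theorems give the limit of the total variation distance itself.

\begin{theorem}[Zero--one law]\label{thm:01}
For every fixed $\delta\in(0,1)$ and every sequence of parameters,
\[
\TV(\cP,\cQ)=\begin{cases}1-o(1),&\text{if }\Lambda\ge1+\delta,\\ o(1),&\text{if }\Lambda\le1-\delta\text{ and }\rho\theta^2\to0.\end{cases}
\]
\end{theorem}

By Lemma~\ref{lem:edge}(c), when $\Lambda\le1$ the condition $\rho\theta^2\to0$ is automatic if $np_1\to\infty$. So Theorem~\ref{thm:01} contains~\cite[Theorem~1]{HY}.

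To describe the remaining case, let $\vn(H)$ and $\en(H)$ be the numbers of vertices and edges of a graph $H$, and put $\omega_i(H)=s_i^{\vn(H)}p_i^{\en(H)}$. Call a sequence of parameters \emph{sparse} if $p_1\asymp p_2=O(1/n)$, both $\rho$ and $\theta$ have positive limits, and $\omega_i(H)$ converges in $[0,\infty]$ for every connected $H$. For such a sequence put
\[
\kappa=\lim\rho\theta,\qquad \mu_i=\lim s_ip_i,\qquad c=\lim rp_{11}=\kappa\sqrt{\mu_1\mu_2},\qquad \lambda_H=\lim\rho^{\en(H)}\theta^{\vn(H)}.
\]
By Lemma~\ref{lem:edge}(c), every sequence with $\Lambda\le1-\delta$ and $\rho\theta^2\not\to0$ has a sparse subsequence with $c<1$.

Call a connected graph $H$ with at least one edge \emph{abundant}, \emph{rare} or \emph{absent} according as $\lim\omega_i(H)$ is infinite, finite and positive, or zero. This does not depend on $i$. If $\mu_i>0$, the abundant graphs are the trees and the rare ones are the unicyclic graphs; we then call the cycles \emph{seeds}. If $\mu_i=0$, only trees can be abundant or rare, and the rare trees, if any, all have the same size; we then call these the seeds. All trees are abundant exactly when $p_1\ge n^{-1-o(1)}$. For a seed $S$ put
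\[
\nu_i(S)=\lim\frac{\omega_i(S)}{\Aut(S)}\quad(i=1,2),\qquad
\nu_0(S)=\lim\frac{r^{\vn(S)}p_{11}^{\en(S)}}{\Aut(S)}=\lambda_S\sqrt{\nu_1(S)\nu_2(S)}.
\]

\begin{definition}[Limit experiment]\label{def:limit}
Under $\cP_\infty$, the observations $(Z_1,\Gamma_1)$ and $(Z_2,\Gamma_2)$ are built from the following independent ingredients.
\begin{itemize}
\item For each abundant tree $T$, the pair $(Z_{1,T},Z_{2,T})$ is jointly Gaussian with standard marginals and correlation $\lambda_T$.
\item For each seed $S$, place $\Poi(\nu_0(S))$ \emph{common} copies of $S$ in both graphs $\Gamma_1,\Gamma_2$, and $\Poi(\nu_i(S)-\nu_0(S))$ \emph{private} copies in $\Gamma_i$. All copies are disjoint.
\item Grow trees from the vertices of these copies. A common vertex has $\Poi(c)$ common children and, for each $i$, $\Poi(\mu_i-c)$ children private to $\Gamma_i$. A vertex private to $\Gamma_i$ has $\Poi(\mu_i)$ children private to $\Gamma_i$.
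\end{itemize}
Each $\Gamma_i$ is observed as an unlabelled graph, without the marks ``common'' and ``private''. Under $\cQ_\infty$, the two observations have the same marginals but are independent.
\end{definition}

\begin{theorem}[Exact error]\label{thm:limit}
Consider a sparse sequence with $c<1$. If all trees are abundant and $\kappa^2=\alpha$, assume also that $\rho^2\theta^2\le\alpha$ for large $n$. Then
\[
\TV(\cP,\cQ)\longrightarrow\TV(\cP_\infty,\cQ_\infty).
\]
The limit is $0$ if and only if $n^2p_1\to0$. It is $1$ if and only if
\begin{equation}\label{eq:singular}
\text{all trees are abundant and }\kappa^2>\alpha,\qquad\text{or}\qquad n^2p_1\to\infty\text{ and }\kappa=1.
\end{equation}
\end{theorem}

For instance, let $p_1=p_2=n^{-a}$ with $1+\frac1k<a<1+\frac1{k-1}$ for an integer $k\ge2$, and let $\rho,\theta>0$ be fixed. The limit is then the distance between two finite-dimensional Gaussian laws, with one pair of coordinates for each tree on $2,\dots,k$ vertices. At constant degree with $c<1$, the limit is still less than $1$ at $\rho^2\theta^2=\alpha$, and it jumps to $1$ beyond this point.

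\begin{remark}
It is stated in~\cite[Remark~2]{HY} that detection is impossible for $a>1$. Theorem~\ref{thm:sample}(ii) identifies the one exception. Moreover, for $1<a<2$ the distance stays bounded away from zero whenever $\rho\theta^2$ does.
\end{remark}

\subsection{Related work}

\emph{Information-theoretic results.}
For fully observed graphs, Wu, Xu and Yu~\cite{WXY} found the sharp threshold in the dense case and its order in the sparse case. Ding and Du~\cite{DD} obtained the constant through densest subgraphs. At constant degree, Feng~\cite{Feng} proved $\TV(\cP,\cQ)=1-\Omega(1)$ when the intersection graph is subcritical and $\rho^2<\alpha$. To our knowledge, the value of the limit has not appeared in the literature, even for $s_1=s_2=n$. Ameen and Hajek~\cite{AH} give converse bounds for fully observed graphs of unequal densities. Induced subgraph sampling was studied in~\cite{HYG} for Gaussian weights and in~\cite{HY} for \ER{} graphs.

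Our scan tests and our weak-signal lower bound adapt arguments from~\cite{WXY,DD,HY}. Proposition~\ref{prop:count} extends Feng's computation for forests to sampled graphs and to any family closed under subgraphs.

\emph{Subgraph counts.}
Mao, Wu, Xu and Yu~\cite{MWXY} expanded the likelihood ratio in signed subgraph counts. They showed that, under full observation, counting trees succeeds when $\rho^2>\alpha$ and $p\ge n^{-1-o(1)}$. The limit theory of such counts in one graph is due to Janson~\cite{J94}. In Section~\ref{sec:sparse} we match a second moment with the part explained by small subgraphs, an idea taken from small subgraph conditioning~\cite{RW,J95}.

\emph{Graph matching.}
Thresholds for recovering $\pi$ appear in~\cite{WXY2,DD2}. The pair of branching processes in Definition~\ref{def:limit} is the correlated Galton--Watson model used for sparse alignment; see~\cite{GMS}, and~\cite{MM} for its asymmetric form.

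\subsection{Notation}

We write $(x)_k=x(x-1)\cdots(x-k+1)$ and $x_+=\max\{x,0\}$. The number of automorphisms of $H$ is $\Aut(H)$, and $\inj(H,G)$ counts injective homomorphisms from $H$ to $G$. Families of graphs consist of unlabelled graphs without isolated vertices and may contain the empty graph. We also use $\cP$ for the joint law of $(\pi,G_1,G_2)$. ``With high probability'' (w.h.p.) means with probability $1-o(1)$. We pass to subsequences freely; in particular, in proving Theorem~\ref{thm:01} we assume $b\to b_0\in[0,\infty]$.

\section{Information density between the sampled graphs}

The overlap $\sfS_\pi=\{u\in[s_1]:\pi(u)\in[s_2]\}$ has hypergeometric size, with mean $r$ and variance at most $r$. By Chebyshev's inequality, $|\sfS_\pi|/r\to1$ in probability if $r\to\infty$. Likewise, $|\sfS_\pi|\le\bar r$ w.h.p.\ if $\bar r\to\infty$ and $\limsup r/\bar r<1$. The \emph{intersection graph} $H_\pi$ consists of the pairs $e\subseteq\sfS_\pi$ with $G_1(e)=G_2(\pi(e))=1$. Given $\pi$, its edges appear independently with probability $p_{11}$ under $\cP$.

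The likelihood ratio of one pair of edge indicators is
\[
\ell(x,y)=1+\rho\,\frac{(x-p_1)(y-p_2)}{\sqrt{p_1q_1p_2q_2}}.
\]
We have $\ell(1,1)=1+\gamma$, and the other three values are at most $1/\min\{q_1,q_2\}\le2$. So $\ell\le\ell_*:=\max\{2,1+\gamma\}$. Put $B=1+\log\ell_*$. For $V\subseteq\sfS_\pi$ let
\[
L_\pi(V)=\prod_{e\in\binom V2}\ell\big(G_1(e),G_2(\pi(e))\big),\qquad L_\pi=L_\pi(\sfS_\pi).
\]
The full likelihood ratio is $L=\mathrm d\cP/\mathrm d\cQ=\E_\pi L_\pi$.

\begin{lemma}\label{lem:edge}
\begin{enumerate}
\item[(a)] For $t>-1$, we have $\E_\cQ\ell^{1+t}\le1+t(1+t)\ell_*^tI$. In particular $\rho^2\le2\ell_*I$.
\item[(b)] If $b\to b_0\in(0,\infty]$, then $\rho>0$ for large $n$, $p_{11}\to0$, and $\Lambda=(1+o(1))rp_{11}/c_*$, where $c_*=\varrho^{-1}(\max\{1,1/b_0\})$.
\item[(c)] If $\Lambda=O(1)$ and $\liminf|\rho|\theta^2>0$, then $\rho>0$ for large $n$, $\Lambda=(1+o(1))rp_{11}$, and $p_1\asymp p_2=O(1/n)$.
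\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(x)=x\log x-x+1$, so that $I=\E_\cQ h(\ell)$.

(a) Let $u(x)=x^{1+t}-1-(1+t)(x-1)$. Both $u$ and $h$ vanish at $1$ together with their first derivatives. For either sign of $t$, we have $u''(x)=t(1+t)x^th''(x)\le t(1+t)\ell_*^th''(x)$ on $(0,\ell_*]$. Hence $u\le t(1+t)\ell_*^th$ on $[0,\ell_*]$, and we take expectations. For $t=1$, use $\E_\cQ\ell^2=1+\rho^2$.

(b) Here $\gamma\to\infty$, and $p_{11}^2\le p_1p_2$ gives $p_{11}\le1/(1+\gamma)$. Since $h(x)\le|x-1|$ on $[0,2]$, each cell other than $(1,1)$ contributes at most $p_{11}-p_1p_2$ to $\E_\cQ h(\ell)$. Thus $I=p_{11}(b\log n+O(1))$. Finally, $C(b)/b\to c_*$.

(c) We have $r\asymp n$ and $|\rho|\asymp1$. If $b\to b_0<1$ along a subsequence, then (a) gives $rI\ge n^{1-b_0-o(1)}$, contradicting $\Lambda=O(1)$. So (b) applies with $c_*=1$, and $p_{11}=O(1/n)$. Now use $\rho\sqrt{p_1p_2}/2\le p_{11}\le\min\{p_1,p_2\}$.
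\end{proof}

\begin{proposition}\label{prop:density}
Suppose $b\to0$ and $\Lambda\le1-\delta$. Put $\eta=\delta/4$ and $\bar r=(2-4\eta)\log n/I$. Then w.h.p.\ under $\cP$,
\begin{equation}\label{eq:weak-event}
|\sfS_\pi|\le\bar r\qquad\text{and}\qquad L_\pi(V)\le n^{(1-\eta)|V|}\quad\text{for all }V\subseteq\sfS_\pi.
\end{equation}
\end{proposition}

\begin{proof}
Since $I\le\log2$, we have $\bar r\to\infty$. Also $\limsup r/\bar r<1$, so the first bound holds w.h.p. Fix $\pi$ satisfying it and a set $V\subseteq\sfS_\pi$ of size $k\ge1$. Take $t=(\log(\bar r/k)+\eta/2)/B$. Then
\[
\tfrac k2(1+t)\ell_*^tI\le\tfrac k2\exp(tB)I=(1-2\eta)\exp(\eta/2)\log n\le(1-\tfrac32\eta)\log n.
\]
Markov's inequality for $L_\pi(V)^t$ and Lemma~\ref{lem:edge}(a) give
\[
\cP\big(L_\pi(V)>n^{(1-\eta)k}\mid\pi\big)\le\exp(-\tfrac12\eta tk\log n)\le\exp\big(-Ak(1+\log(\bar r/k))\big),
\]
where $A=\eta^2\log n/(4B)\to\infty$. There are at most $\exp(k(1+\log(\bar r/k)))$ sets of size $k$. The union bound is therefore at most $\sum_{k\ge1}\exp(-(A-1)k)=o(1)$.
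\end{proof}

\section{Information-theoretic lower bounds}

This section proves the second case of Theorem~\ref{thm:01}.

\subsection{Conditional second moment and the core set}

Let $\cE$ be an event depending on $(\pi,G_1,G_2)$, and put $\tL=\E_\pi[L_\pi\one_{\cE}]$. Then $0\le\tL\le L$ and $\E_\cQ\tL=\cP(\cE)$. If $\cP(\cE)\to1$ and $\E_\cQ\tL^2\le1+o(1)$, then $\E_\cQ|L-1|\to0$, that is, $\TV(\cP,\cQ)\to0$. With $\tpi$ an independent copy of $\pi$, and $\cE$ referring to $\pi$ only,
\begin{equation}\label{eq:second}
\E_\cQ\tL^2\le\E_{\pi,\tpi}\E_\cQ[L_\pi L_\tpi\one_\cE].
\end{equation}
Let $\sigma=\tpi^{-1}\circ\pi$, which is uniform and independent of $\pi$. As in~\cite{HY}, the \emph{core set} $S^*$ is the largest $\sigma$-invariant subset of $\sfS_\pi$. An \emph{orbit} will mean an orbit of $\sigma$ on $\binom{S^*}2$. The next lemma is standard~\cite{WXY,HY}.

\begin{lemma}\label{lem:orbit}
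For fixed $\pi,\tpi$, the product $L_\pi L_\tpi$ splits into factors that depend on disjoint sets of edge indicators. Each orbit $O$ gives the factor
\[
L_O=\prod_{e\in O}\ell\big(G_1(e),G_2(\pi(e))\big)\,\ell\big(G_1(e),G_2(\tpi(e))\big),\qquad \E_\cQ L_O=1+\rho^{2|O|},
\]
and all other factors have mean $1$ under $\cQ$.
\end{lemma}

\begin{proof}
Link each $e\in\binom{[s_1]}2$ to $\pi(e)$ and to $\tpi(e)$, whenever these lie in $\binom{[s_2]}2$. The resulting bipartite multigraph consists of paths and cycles, and its cycles correspond to the orbits. On each component, expand the product using the formula for $\ell$. A set of links has mean zero unless it covers each indicator zero or two times. So only the empty set and a whole cycle contribute.
\end{proof}

Let $N_j$ count the $j$-cycles of $\sigma$ inside $\sfS_\pi$. For integers $a_j\ge0$ with $k=\sum_jja_j\le n$,
\begin{equation}\label{eq:factorial}
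\E\prod_j(N_j)_{a_j}=\frac{(s_1)_k(s_2)_k}{(n)_k^2}\prod_jj^{-a_j}\le\prod_j\Big(\frac{\theta^{2j}}j\Big)^{a_j}.
\end{equation}
Indeed, there are $(s_1)_k\prod_jj^{-a_j}$ choices of disjoint cycles in $[s_1]$. They occur in $\sigma$ with probability $1/(n)_k$, and $\pi$ maps them into $[s_2]$ with probability $(s_2)_k/(n)_k$. Similarly, the mean number of $\sigma$-invariant $k$-subsets of $\sfS_\pi$ is $(s_1)_k(s_2)_k/(n)_k^2$. Hence $\mathbb P(|S^*|=k)\le\theta^{2k}=(r/n)^k$.

\subsection{Weak signal: truncating the information density}

\begin{proof}[Proof of Theorem~\ref{thm:01}, lower bound when $b_0=0$]
Let $\cE$ be the event~\eqref{eq:weak-event}. If $V\subseteq S^*$ is $\sigma$-invariant, the orbits inside $V$ contribute $L_\pi(V)L_\tpi(V)$. Restricted to $\{L_\pi(V)\le n^{(1-\eta)|V|}\}$, this has mean at most $n^{(1-\eta)|V|}$.

If $r\le n^{\eta/2}$, take $V=S^*$. Then~\eqref{eq:second} is at most $1+\sum_{k\ge1}(n^{-\eta}r)^k=1+o(1)$.

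Now let $r>n^{\eta/2}$. Lemma~\ref{lem:edge}(a) gives $\rho^2\bar r\le n^{o(1)}$. Hence $\rho^2\le n^{-\eta/2+o(1)}$ and $\epsilon:=\rho^2+\bar r\rho^4\to0$. Put $M=\lceil5/\eta\rceil$ and $N=\sum_{j=2}^{2M}jN_j$. For $|\sfS_\pi|\le\bar r$, split the orbits into three groups.
\begin{itemize}
\item Pairs of fixed points contribute at most $\psi(N_1)$, where $\psi(k)=\min\{n^{(1-\eta)k},\exp(\rho^2k^2/2)\}$.
\item Orbits longer than $M$ contribute at most $\exp(n^2\rho^{2M})=1+o(1)$.
\item Every other orbit meets a cycle of $\sigma$ of length between $2$ and $2M$. There are at most $N\bar r$ such orbits, and exactly $N_2\le N$ of them have length one. They contribute at most $\exp(\epsilon N)$.
\end{itemize}
Expanding $\exp(\epsilon jN_j)=\sum_a\binom{N_j}a(\exp(\epsilon j)-1)^a$ and using~\eqref{eq:factorial}, we get, uniformly in $k\ge0$,
\[
\E\Big[\binom{N_1}k\exp(\epsilon N)\Big]\le\frac{\theta^{2k}}{k!}\exp\Big(\sum_{j=2}^{2M}(\exp(\epsilon j)-1)\Big)=(1+o(1))\frac{\theta^{2k}}{k!}.
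\]
Since $\psi(N_1)\le1+\sum_{k\ge1}(\psi(k)-1)\binom{N_1}k$,
\[
\E_\cQ\tL^2\le(1+o(1))\Big(1+\sum_{k\ge1}(\psi(k)-1)\frac{\theta^{2k}}{k!}\Big).
\]
For $k\le\rho^{-2}$ we have $\psi(k)-1\le\rho^2k^2\exp(k/2)$, so these terms sum to $O(\rho^2)$. For $k>\rho^{-2}$, the bound $k!\ge(k/3)^k$ shows that the term is at most $(3r\rho^2n^{-\eta})^k\le n^{-\eta k/2}$. Thus $\E_\cQ\tL^2\le1+o(1)$.
\end{proof}

\subsection{Strong signal: counting unlabelled graphs}

For strong signals we truncate on the intersection graph. Put $w=p_{11}^2/(p_1p_2)\le1$, so that
\begin{equation}\label{eq:w}
\sqrt w=\sqrt{p_1p_2}+\rho\sqrt{q_1q_2}=\rho\sqrt{q_1q_2}\,(1+1/\gamma).
\end{equation}

\begin{proposition}\label{prop:count}
Let $\rho>0$, let $\cF$ be a family of graphs closed under taking subgraphs, and let $\cE=\{H_\pi\in\cF\}$. Then
\[
\E_\cQ\tL^2\le\sum_{H\in\cF,\ \vn(H)\le n}w^{\en(H)}\theta^{2\vn(H)}.
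\]
\end{proposition}

\begin{proof}
First we check that $w\ge\rho^2$. Suppose $p_1\le p_2$. Then $p_{11}\le p_1$ gives $\rho\le\sqrt{p_1/p_2}$, and $1-\sqrt{q_1q_2}\le p_2$. So $\rho(1-\sqrt{q_1q_2})\le\sqrt{p_1p_2}$, and~\eqref{eq:w} gives the claim.

Fix $\pi,\tpi$. For an orbit $O$,
\[
\E_\cQ[L_O\one_{\{O\subseteq H_\pi\}}]=(p_1p_2)^{|O|}(1+\gamma)^{2|O|}=w^{|O|},
\]
and therefore $\E_\cQ[L_O\one_{\{O\not\subseteq H_\pi\}}]=1+\rho^{2|O|}-w^{|O|}\le1$. On $\cE$, the union $J$ of the orbits contained in $H_\pi$ belongs to $\cF$. Summing over the value of $J$ and using Lemma~\ref{lem:orbit},
\[
\E_\cQ[L_\pi L_\tpi\one_\cE]\le\sum_{J\subseteq\binom{[s_1]}2,\ J\in\cF}w^{\en(J)}\,\one\Big\{\pi(J)=\tpi(J)\subseteq\tbinom{[s_2]}2\Big\}.
\]
A graph $H$ with $v$ vertices has $(s_i)_v/\Aut(H)$ copies on $[s_i]$. A uniform permutation maps one given copy onto another with probability $\Aut(H)/(n)_v$. So the mean number of $J\cong H$ counted in the sum is $(s_1)_v(s_2)_v/(n)_v^2\le\theta^{2v}$.
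\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:01}, lower bound when $b_0>0$]
Put $z_H=w^{\en(H)}\theta^{2\vn(H)}$. This weight is multiplicative over components. By Proposition~\ref{prop:count}, it suffices to find a family $\cF$, closed under subgraphs, such that $H_\pi\in\cF$ w.h.p.\ and the connected members of $\cF$ have total weight $o(1)$. The sum over $\cF$ is then at most $\prod_{H\text{ connected}}(1-z_H)^{-1}=1+o(1)$.

By choosing a spanning tree and then the remaining edges, we see that the number of connected unlabelled graphs with $v$ vertices and $v-1+x$ edges is at most
\begin{equation}\label{eq:enum}
4^vv^{2x}/x!\le12^vv^x.
\end{equation}
Since $\gamma\to\infty$ and $\rho\theta^2\to0$, equation~\eqref{eq:w} gives $w\theta^2\to0$. So the connected graphs with $x\le1$ have total weight at most $\sum_{v\ge2}2v\,12^v(w\theta^2)^{v-1}=o(1)$.

By Lemma~\ref{lem:edge}(b), we can fix $c'$ with $\limsup rp_{11}<c'<c_*$. Put $\bar r=\lfloor c'/p_{11}\rfloor\to\infty$. Then $|\sfS_\pi|\le\bar r$ w.h.p., so $H_\pi$ can be coupled to be w.h.p.\ a subgraph of $\cG(\bar r,c'/\bar r)$.

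If $b_0\ge1$, then $c'<1$, and w.h.p.\ every component of this graph has at most one cycle~\cite[Chapter~5]{JLR}. Let $\cF$ be the family of graphs with this property. Its connected members have $x\le1$, and we are done.

If $b_0<1$, then $c_*>1$. We take $c'>1$ and fix $\xi$ with $\varrho(c')<\xi<1/b_0$. Let $\cF$ consist of the graphs on at most $\bar r$ vertices in which every subgraph has edge-to-vertex ratio at most $\xi$. Then $H_\pi\in\cF$ w.h.p. We have $w=p_{11}n^b$, $\theta^2\le c'/(np_{11})$ and $vp_{11}\le c'$ for $v\le\bar r$. By~\eqref{eq:enum}, the connected members of $\cF$ with given $v$ and $2\le x\le\xi v$ have total weight at most
\[
v(12c')^v(vp_{11})^{x-1}n^{(b\xi-1)v}\le v\big(12(c')^{1+\xi}n^{b\xi-1}\big)^v.
\]
As $b_0\xi<1$, the sum over $x$ and $v$ is $o(1)$.
\end{proof}

\section{Information-theoretic upper bounds}

Here we prove the first case of Theorem~\ref{thm:01}. Discarding vertices cannot increase the total variation distance. So if $r\ge r_0\to\infty$, we may replace $s_1$ by $\lceil nr_0/s_2\rceil$ and assume $r=(1+o(1))r_0$. The number of injections $\phi$ from $k$-subsets of $[s_1]$ into $[s_2]$ is at most
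\begin{equation}\label{eq:inj}
(s_1s_2)^k/k!\le(3nr/k)^k.
\end{equation}

\subsection{Weak signal: scanning the likelihood ratio}

Let $b_0=0$. We may assume $rI=(2+\delta+o(1))\log n$. Put $k=\lceil(2+\delta/2)\log n/I\rceil+1$, so that $\binom k2I\ge(1+\delta/4)k\log n$. Reject $\mathcal H_0$ if $L_\phi(V)\ge n^{(1+\delta/8)k}$ for some injection $\phi$ defined on a $k$-set $V$.

Under $\cQ$ each $L_\phi(V)$ has mean $1$. By~\eqref{eq:inj} and Markov's inequality, the type I error is at most $(3rn^{-\delta/8}/k)^k=o(1)$.

Under $\cP$ we have $|\sfS_\pi|\ge k$ w.h.p. Condition on such a $\pi$ and fix a $k$-set $V\subseteq\sfS_\pi$. Take $t=\delta/(32B)$, so that $(1-t)\ell_*^{-t}\ge1-tB=1-\delta/32$. Lemma~\ref{lem:edge}(a), applied with $-t$, gives
\[
\cP\big(L_\pi(V)<n^{(1+\delta/8)k}\mid\pi\big)\le n^{t(1+\delta/8)k}\exp\Big(-t\big(1-\tfrac\delta{32}\big)\tbinom k2I\Big)\le n^{-t\delta k/16}.
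\]
This is $o(1)$ because $B=o(\log n)$.

\subsection{Strong signal: searching for a dense common subgraph}

Let $b_0>0$. By Lemma~\ref{lem:edge}(b), we may assume $rp_{11}\to(1+\delta/2)c_*$. Put $c'=(1+\delta/4)c_*$ and $k=\lceil c'/p_{11}\rceil$, and fix $\tau$ with $\max\{1,1/b_0\}<\tau<\varrho(c')$. Reject $\mathcal H_0$ if, for some $1\le v\le k$, a graph with $v$ vertices and at least $\tau v$ edges embeds in both $G_1$ and $G_2$.

Under $\cP$ we have $|\sfS_\pi|\ge k$ w.h.p., and $p_{11}\ge c'/k$. By the definition of $\varrho$, the test rejects w.h.p.

Under $\cQ$, a given injection on $v\le k$ vertices matches at least $m=\lceil\tau v\rceil$ edges with probability at most $(v^2p_1p_2/2)^m/m!\le(2vp_{11}n^{-b})^{\tau v}$ for large $n$. Since $rp_{11}$ and $vp_{11}$ are bounded and $\tau>1$, the type I error is at most
\[
\sum_{v=1}^k\Big(\frac{3nr}v(2vp_{11}n^{-b})^\tau\Big)^v\le\sum_{v\ge1}\big(O(n^{1-b\tau})\big)^v=o(1).
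\]
This completes the proof of Theorem~\ref{thm:01}.

\section{Exact error for sparse graphs}\label{sec:sparse}

In Sections~\ref{sec:local} and~\ref{sec:approx} the sequence of parameters is sparse. Write $\omega=\omega_1$, which has the same order as $\omega_2$ and is multiplicative over components. Adding an edge that touches a connected graph multiplies $\omega$ by $s_1p_1$ or by $p_1$. Hence
\begin{equation}\label{eq:mono}
\omega(W)=O(\omega(K))\qquad\text{for fixed connected graphs }K\subseteq W,
\end{equation}
where $K$ may be a single vertex.

\subsection{Signed counts and their limits}\label{sec:local}

For a fixed graph $H$ without isolated vertices, define
\[
g_H(G_i)=\frac1{\sqrt{(s_i)_{\vn(H)}}}\sum_{\phi:V(H)\hookrightarrow[s_i]}\ \prod_{e\in E(H)}\frac{G_i(\phi(e))-p_i}{\sqrt{p_iq_i}},\qquad f_H=\frac{g_H}{\sqrt{\Aut(H)}}.
\]
For each $i$, the variables $f_H(G_i)$ are orthonormal. Under $\cP$, two copies of $H$ contribute to the covariance only when $\pi$ maps one onto the other. Therefore
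\begin{equation}\label{eq:cov}
\E_\cP[f_H(G_1)f_H(G_2)]=\rho^{\en(H)}\frac{\sqrt{(s_1)_{\vn(H)}(s_2)_{\vn(H)}}}{(n)_{\vn(H)}}\longrightarrow\lambda_H.
\end{equation}

Let $d\ge3$. The \emph{depth-$d$ neighbourhood} of a subgraph consists of all edges with an endpoint at distance less than $d$ from it. Let $\Gamma^{(d)}(G)$ be the isomorphism class of the union of the depth-$d$ neighbourhoods of all copies in $G$ of seeds with at most $d$ vertices. Put
\[
X_d(G)=\Big((f_T(G))_{T\text{ abundant},\ \vn(T)\le d},\ \Gamma^{(d)}(G)\Big).
\]
The second coordinate lies in a countable discrete set. The counterpart of $X_d(G_i)$ in the limit experiment is $((Z_{i,T})_{\vn(T)\le d},\Gamma^{(d)}(\Gamma_i))$. These counterparts generate increasing $\sigma$-fields, which together generate that of the experiment.

The next two propositions are proved in Appendix~\ref{app:props}. They do not require $c<1$.

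\begin{proposition}\label{prop:local}
Under $\cP$ and under $\cQ$, the pair $(X_d(G_1),X_d(G_2))$ converges in distribution to its counterpart under $\cP_\infty$ and $\cQ_\infty$, respectively. Under $\cP$, jointly with this, the number of copies in $H_\pi$ of each seed with at most $d$ vertices converges to its number of common copies.
\end{proposition}

\begin{proposition}\label{prop:poly}
Suppose $H$ has no absent component. Then $\E f_H(G_i)^4=O(1)$. Up to an error tending to zero in probability, $f_H(G_i)$ is a polynomial, not depending on $n$, in the variables $f_T(G_i)$ and $\inj(U,G_i)$. Here $T$ runs over the abundant components of $H$, and $U$ over the subgraphs of $H$ whose components are all rare.
\end{proposition}

For such $U$ with $\vn(U)\le d$, we have $\inj(U,G)=\inj(U,\Gamma^{(d)}(G))$. So if $\vn(H)\le d$, this polynomial is a continuous function of $X_d(G_i)$.

Total variation distance is lower semicontinuous under convergence in distribution. Applying Proposition~\ref{prop:local} and letting $d\to\infty$, we obtain, for every sparse sequence,
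\begin{equation}\label{eq:liminf}
\liminf\TV(\cP,\cQ)\ge\TV(\cP_\infty,\cQ_\infty).
\end{equation}

The right side equals $1$ under~\eqref{eq:singular}. In the second case of~\eqref{eq:singular}, the two Gaussian coordinates of the single edge coincide under $\cP_\infty$. In the first case, $\sum_T\lambda_T^2\ge\sum_T\kappa^{2\vn(T)}=\infty$, because a tree on $v$ vertices has at most $v$ rootings and $\kappa^2>\alpha$. Take a finite set of trees with $D=\sum\lambda_T^2$ large. The statistic $\sum\lambda_TZ_{1,T}Z_{2,T}$ has mean $0$ under $\cQ_\infty$, mean $D$ under $\cP_\infty$, and variance at most $2D$ under both. Chebyshev's inequality separates the two laws as $D\to\infty$.

\subsection{Approximating the likelihood ratio}\label{sec:approx}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The case~\eqref{eq:singular} was settled above. If $n^2p_1\to0$, the limit experiment is trivial. Otherwise the single edge gives a Gaussian or Poisson pair with positive correlation, so $\TV(\cP_\infty,\cQ_\infty)>0$.

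Suppose $n^2p_1=O(1)$. Then w.h.p.\ each $G_i$ is a matching, and its isomorphism class is given by $\Gamma^{(3)}(G_i)$. The ratio $L$ depends only on the isomorphism classes. On a countable set, convergence in distribution is convergence in total variation, so Proposition~\ref{prop:local} gives the stated limit. It is less than $1$ because both limit laws give positive mass to the pair of empty graphs.

In the remaining case $n^2p_1\to\infty$ and~\eqref{eq:singular} fails. Put $\beta=\alpha$ if all trees are abundant, and otherwise fix $\beta\in(\kappa^2,1)$. Then $\rho^2\theta^2\le\beta$ for large $n$. For $m\ge3$, let $\cF_m$ be the family of graphs with no absent component and no cycle longer than $m$. By~\eqref{eq:mono}, it is closed under subgraphs. Put
\[
\cE=\{H_\pi\in\cF_m\},\qquad \Sigma_m=\sum_{H\in\cF_m}\lambda_H^2,\qquad \epsilon_m=\sum_{j>m}c^j.
\]

\emph{Step 1: the second moment.} We claim that
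\begin{equation}\label{eq:msquare}
\Sigma_m\le\sum_{H\in\cF_m}\beta^{\en(H)}=O(m^2).
\end{equation}
The inequality holds because $\en(H)\le\vn(H)$ on $\cF_m$. The second sum equals $\prod(1-\beta^{\en(H)})^{-1}$ over the connected $H\in\cF_m$. If some tree is not abundant, this is a finite product that does not depend on $m$.

Otherwise $\beta=\alpha<1/2$, and the product is at most $\exp(2\sum\alpha^{\en(H)})$. Trees contribute at most $R(\alpha)/\alpha$ to the sum. A unicyclic graph with cycle length $j$ is determined by a sequence of $j$ rooted trees up to rotation. By Burnside's lemma, such graphs contribute at most
\[
\frac1j\sum_{l=1}^jR\big(\alpha^{j/\gcd(l,j)}\big)^{\gcd(l,j)}\le\frac1j+\alpha^{j/2},
\]
where we used $R(\alpha^h)\le\alpha^{h-1}R(\alpha)=\alpha^{h-1}$. Summing over $j\le m$ proves~\eqref{eq:msquare}.

By~\eqref{eq:w}, $w\le\rho^2(1+O(1/n))$. Hence $w^{\en(H)}\theta^{2\vn(H)}=O(\beta^{\en(H)})$, uniformly over $H\in\cF_m$ with $\vn(H)\le n$. Proposition~\ref{prop:count} and dominated convergence give
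\begin{equation}\label{eq:Sigma}
\limsup\E_\cQ\tL^2\le\Sigma_m.
\end{equation}

\emph{Step 2: the probability of $\cE$.} The mean number of copies of a graph $H$ in $H_\pi$ is at most $r^{\vn(H)}p_{11}^{\en(H)}$. For a $j$-cycle this is $(rp_{11})^j$. If $\mu_i=0$, then w.h.p.\ $H_\pi$ contains no cycle and none of the smallest absent trees, so $\cP(\cE^c)\to0$. If $\mu_i>0$, then, as $c<1$, w.h.p.\ every component of $H_\pi$ has at most one cycle. Up to probability $o(1)$, $\cE^c$ is then the event that $H_\pi$ has a cycle longer than $m$. In both cases $\limsup\cP(\cE^c)\le\epsilon_m$.

\emph{Step 3: projection on small subgraphs.} For $d\ge3$ define
\[
\hL=\sum_{H\in\cF_m,\ \vn(H)\le d}\lambda_Hf_H(G_1)f_H(G_2),\qquad \Sigma_{m,d}=\sum_{H\in\cF_m,\ \vn(H)\le d}\lambda_H^2.
\]
Orthonormality, \eqref{eq:cov} and the fourth moment bound give $\E_\cQ\hL^2=\Sigma_{m,d}$, $\E_\cP\hL\to\Sigma_{m,d}$ and $\E_\cP\hL^2=O(1)$. We claim that
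\begin{equation}\label{eq:cross}
\limsup\E_\cP[\hL\one_{\cE^c}]\le\epsilon_m\Sigma_{m,d}.
\end{equation}
For $\mu_i=0$ this follows from the Cauchy--Schwarz inequality. For $\mu_i>0$, let $\mathcal A_M\subseteq\cE^c$ be the event that $H_\pi$ has a cycle with length in $(m,M]$. By Propositions~\ref{prop:local} and~\ref{prop:poly}, $(\hL,\one_{\mathcal A_M})$ converges in distribution under $\cP$. The limit of $\hL$ depends only on the Gaussian variables and on the components grown from cycles of length at most $m$. It is therefore independent of the limit of $\one_{\mathcal A_M}$. By uniform integrability,
\[
\E_\cP[\hL\one_{\mathcal A_M}]\to\Sigma_{m,d}\lim\cP(\mathcal A_M)\le\epsilon_m\Sigma_{m,d}.
\]
Also $\limsup\cP(\cE^c\setminus\mathcal A_M)\le\epsilon_M$. Applying Cauchy--Schwarz on this event and letting $M\to\infty$ proves~\eqref{eq:cross}.

Since $\E_\cQ[\tL\hL]=\E_\cP[\hL\one_\cE]$, the bounds~\eqref{eq:Sigma} and~\eqref{eq:cross} give
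\[
\limsup\E_\cQ(\tL-\hL)^2\le\Sigma_m-\Sigma_{m,d}+2\epsilon_m\Sigma_m.
\]
Moreover $\E_\cQ|L-\tL|=\cP(\cE^c)$, and $\epsilon_m\Sigma_m\to0$ as $m\to\infty$ by~\eqref{eq:msquare}. So for any $\epsilon>0$ we can choose $m$, and then $d$, such that
\begin{equation}\label{eq:L1}
\limsup\E_\cQ|L-\hL|\le\epsilon.
\end{equation}

\emph{Step 4: conclusion.} Let $\varphi(x)=\min\{1,(x-1)_+/\epsilon\}$, so that $(x-1)_+\le(x-1)\varphi(x)+\epsilon$. Using~\eqref{eq:L1} twice,
\begin{equation}\label{eq:test}
\TV(\cP,\cQ)=\E_\cQ(L-1)_+\le\E_\cP\varphi(\hL)-\E_\cQ\varphi(\hL)+3\epsilon+o(1).
\end{equation}
The marginals of $\cP$ and $\cQ$ agree. So by Proposition~\ref{prop:poly}, under both laws $\hL$ is approximated in probability by the same continuous function of $(X_d(G_1),X_d(G_2))$. By Proposition~\ref{prop:local}, the difference of expectations in~\eqref{eq:test} converges to a number that is at most $\TV(\cP_\infty,\cQ_\infty)$. Letting $\epsilon\to0$ and recalling~\eqref{eq:liminf} proves the convergence.

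It remains to show that the limit is less than $1$. Fix $m$ with $\epsilon_m<1$. Since $\tL^2=\min\{\tL,1\}\cdot\tL\max\{\tL,1\}$, Cauchy--Schwarz gives
\[
1-\TV(\cP,\cQ)\ge\E_\cQ\min\{\tL,1\}\ge\frac{(\E_\cQ\tL)^2}{1+\E_\cQ\tL^2}\ge\frac{(1-\epsilon_m)^2}{1+\Sigma_m}-o(1).\qedhere
\]
\end{proof}

\subsection{The sample complexity}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
We argue along subsequences.

(i) Let $s_1s_2\ge(1+\delta)s_\star^2$. If $\Lambda\ge1+\delta$, apply Theorem~\ref{thm:01}. Otherwise $\rho^2\theta^2\ge(1+\delta)\alpha$. By Lemma~\ref{lem:edge}(c), we may then assume that the sequence is sparse, with all trees abundant and $\kappa^2>\alpha$. Now~\eqref{eq:liminf} gives $\TV(\cP,\cQ)\to1$.

Let $s_1s_2\le(1-\delta)s_\star^2$. If $\rho\theta^2\to0$, apply Theorem~\ref{thm:01}. Otherwise we may assume that the sequence is sparse with $c<1$ and $\kappa^2<\alpha$, and apply Theorem~\ref{thm:limit}.

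(ii) The information $I$ is at most the entropy of a Bernoulli$(p)$ variable, so $I\le p(1+\log(1/p))$ and $\Lambda\to0$. If $\rho\theta^2\to0$, then $\TV(\cP,\cQ)\to0$. Otherwise we may assume that the sequence is sparse, with $c=0$ and some tree absent. By Theorem~\ref{thm:limit}, the limit is $1$ exactly when $n^2p\to\infty$ and $\kappa=1$.
\end{proof}

\section{Discussion}

\emph{Two mechanisms for detection.}
The first term of $s_\star^2$ marks the point where one partial alignment becomes too good to occur by chance. The second marks the point where the correlations of many tree counts add up to a diverging signal. The second mechanism matters only at bounded degree, with a constant fraction of the vertices sampled.

\emph{Efficient tests.}
In the setting of Theorem~\ref{thm:limit}, the tests in the proof use only subgraphs of bounded size. So for each fixed $\epsilon>0$, a polynomial-time test comes within $\epsilon$ of the optimal error.

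\emph{Critical windows.}
We have not determined the limit of $\TV(\cP,\cQ)$ in general when $\Lambda\to1$, or when $p_i=n^{-1+o(1)}$ and $\rho^2\theta^2$ tends to $\alpha$ from above. In each case the sample size is within a factor $1+o(1)$ of one of the two thresholds.

\appendix

\section{Proof of Propositions}\label{app:props}

Throughout the appendices the sequence of parameters is sparse. Since $|\sfS_\pi|/r\to1$ in probability, we may condition on a deterministic sequence of permutations $\pi$ with $|\sfS_\pi|=(1+o(1))r$. This does not change the marginal laws. We identify $u$ with $\pi(u)$. Then $G_1$ and $G_2$ live on two subsets of an $n$-set that share $(1+o(1))r$ vertices, and their indicators at distinct pairs are independent.

Let $H$ have no absent component. Write $H^\circ$ for the union of its rare components, and $a_T$ for its number of components isomorphic to an abundant tree $T$. With $\mathrm{He}_a$ the monic Hermite polynomials of the standard Gaussian law, put
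\[
\Psi_{i,H}=\prod_T\Aut(T)^{a_T/2}\,\mathrm{He}_{a_T}(Z_{i,T}).
\]
The following lemma is proved in Appendix~\ref{app:lemma}.

\begin{lemma}\label{lem:moments}
Let $H_1,\dots,H_k$ have no absent component, and let $i_1,\dots,i_k\in\{1,2\}$. Then
\[
\E\prod_jg_{H_j}(G_{i_j})=\E_{\cP_\infty}\Big[\prod_j\Psi_{i_j,H_j}\Big]\ \E\Big[\prod_jg_{H_j^\circ}(G_{i_j})\Big]+o(1),
\]
and both sides are bounded.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:local}}

It suffices to treat $\cP$, since $\cQ$ is the product of its marginals.

\emph{Trees.} Let $Y$ be the vector of all $f_T(G_i)$ with $T$ abundant, $\vn(T)\le d$ and $i=1,2$. By Lemma~\ref{lem:moments}, its moments converge to those of the Gaussian vector $Z=(Z_{i,T})$. Hence $Y\to Z$ in distribution.

\emph{Seeds.} Consider the copies, in $G_1$ or $G_2$, of seeds with at most $d$ vertices. The \emph{type} of a copy records whether it lies in $G_1$ only, in $G_2$ only, or in both. It also records the seed and the isomorphism class of its depth-$d$ neighbourhood in each graph containing it. Let $N_\ty$ count the copies of type $\ty$. Under $\cP_\infty$ the corresponding counts are independent Poisson variables; call their means $\nu_\ty$.

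A connected graph containing two distinct copies of seeds is absent. So by a first moment bound, w.h.p.\ the neighbourhoods within each $G_i$ are disjoint, and the counts $N_\ty$ determine $\Gamma^{(d)}(G_1)$ and $\Gamma^{(d)}(G_2)$. For the same reason, overlapping copies contribute $o(1)$ to any joint factorial moment of the $N_\ty$.

The mean number of copies of $S$ in $G_i$ tends to $\nu_i(S)$, the mean number in both graphs tends to $\nu_0(S)$, and disjoint copies occur independently. Given finitely many disjoint copies, explore their neighbourhoods breadth first. Call a vertex common if it is reached from a copy lying in both graphs along edges lying in both graphs. Explore common vertices in both graphs, and other vertices only in the graph in which they were reached. Each step examines independent pairs, each of which is an edge with probability $O(1/n)$. The offspring numbers therefore converge to the independent Poisson variables of Definition~\ref{def:limit}, and a discovered vertex is hit again with probability $o(1)$. Consequently, for finitely supported $(a_\ty)$,
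\begin{equation}\label{eq:types}
\E\prod_\ty(N_\ty)_{a_\ty}\to\prod_\ty\nu_\ty^{a_\ty}.
\end{equation}

\emph{Independence.} Write $\prod_\ty(N_\ty)_{a_\ty}$ as a sum of indicators of events $\mathcal B$, by specifying the labelled neighbourhoods and the states of the seed edges in both graphs. Each $\mathcal B$ prescribes some indicators $G_i(e)$. All these pairs $e$ meet a set $A$ of $O(1)$ vertices, and only $O(1)$ prescribed values equal $1$.

Given $\mathcal B$, distinct pairs remain independent, and the matrix $\big(\E[G_i(uv)\mid\mathcal B]+p_i\big)_{u\ne v}$ has bounded row sums. Summing over the vertices of $T$ outwards from a vertex mapped into $A$, we find that the terms of $f_T(G_i)$ whose image meets $A$ have total $L^1$ norm $O(\omega(T)^{-1/2})=o(1)$. The same holds without conditioning, and the joint law of the other terms is not affected by $\mathcal B$.

So for any bounded Lipschitz function $h\ge1$, we have $\E[h(Y)\mid\mathcal B]\to\E h(Z)$ uniformly in $\mathcal B$. Together with~\eqref{eq:types}, this gives
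\[
\E\Big[h(Y)\prod_\ty(N_\ty)_{a_\ty}\Big]\to\E h(Z)\prod_\ty\nu_\ty^{a_\ty}.
\]
Apply the method of factorial moments under the law reweighted by $h(Y)/\E h(Y)$. It shows that $Y$ and any finitely many $N_\ty$ converge jointly to $Z$ and independent $\Poi(\nu_\ty)$ variables that are independent of $Z$. Finally, $\sum_\ty\E N_\ty\to\sum_\ty\nu_\ty<\infty$, so types outside a large finite set occur with small probability. This proves the proposition.\qed

\subsection{Proof of Proposition~\ref{prop:poly}}

Fix $i$, and in this proof write $G=G_i$ and $\omega=\omega_i$. The fourth moment bound is part of Lemma~\ref{lem:moments}.

Let $\widehat\Psi$ be $\Psi_{i,H}$ with each $Z_{i,T}$ replaced by $f_T(G)$. Expanding the square and applying Lemma~\ref{lem:moments} to each mixed moment gives
\[
\E\big(g_H-\widehat\Psi\,g_{H^\circ}\big)^2=\E(\Psi_{i,H}-\Psi_{i,H})^2\ \E g_{H^\circ}^2+o(1)=o(1).
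\]
As $\widehat\Psi$ is tight, it remains to treat $g_{H^\circ}$. Expanding its centred product,
\[
g_{H^\circ}(G)=(1+o(1))\,\omega(H^\circ)^{1/2}\sum_{H'}(-1)^{\en(H^\circ)-\en(H')}\frac{\inj(H',G)}{\omega(H')},
\]
where $H'$ runs over the spanning subgraphs of $H^\circ$, with isolated vertices kept. By~\eqref{eq:mono}, $H'=U\sqcup F$, where the components of $U$ are rare and those of $F$ are abundant trees or single vertices. Both $\omega(H^\circ)$ and $\omega(U)$ have finite positive limits. So it suffices to show that
\begin{equation}\label{eq:lln}
\inj(U\sqcup F,G)/\omega(F)-\inj(U,G)\to0\quad\text{in probability}.
\end{equation}

Every component $K$ of $F$ has $\omega(K)\to\infty$. By~\eqref{eq:mono}, any union $W$ of two overlapping copies of $F$ has $\omega(W)=o(\omega(F)^2)$. Chebyshev's inequality then gives $\inj(F,G)/\omega(F)\to1$ in probability. Similarly, any union $W$ of overlapping copies of $U$ and $F$ has $\omega(W)=o(\omega(F))$, because some component of $F$ lies in a component of $W$ that contains a rare graph. Hence the nonnegative variable $\inj(U,G)\inj(F,G)-\inj(U\sqcup F,G)$ has mean $o(\omega(F))$. Since $\inj(U,G)$ is tight, \eqref{eq:lln} follows.\qed

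\section{Proof of Lemma~\ref{lem:moments}}\label{app:lemma}

Expand the product as a sum over tuples of injections $(\phi_1,\dots,\phi_k)$. Group the tuples by their \emph{pattern}, which records which vertices have equal images. There are finitely many patterns. Let $W$ be the union of the images, and call the components of the $H_j$ \emph{pieces}.

A tuple has mean zero unless every edge of $W$ is covered at least twice. In that case, before normalisation, each edge contributes a factor $O(p_1)$. So a pattern contributes at most a constant times the product, over the components $W'$ of $W$, of
\begin{equation}\label{eq:ratio}
\omega(W')\prod_{K}\omega(K)^{-1/2},
\end{equation}
where $K$ runs over the pieces mapped into $W'$. There are at least two such pieces, and each $\omega(K)$ is bounded away from zero. Applying~\eqref{eq:mono} to two of them shows that~\eqref{eq:ratio} is $O(1)$. This proves boundedness.

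If there are at least three pieces and one is abundant, applying~\eqref{eq:mono} to two others shows that~\eqref{eq:ratio} is $o(1)$. If there are exactly two, they have the same image. So, up to an error $o(1)$, the abundant pieces are matched in isomorphic pairs, and each pair forms a component of $W$ by itself. Two pieces of the same $H_j$ are never matched.

Two copies of $T$ can be identified in $\Aut(T)$ ways. Each way contributes $1+o(1)$ if both copies are counted in the same graph. Otherwise it contributes
\[
(1+o(1))\,\rho^{\en(T)}\big(r/\sqrt{s_1s_2}\big)^{\vn(T)}=\lambda_T+o(1).
\]
Requiring distinct components of $W$ to be disjoint changes the number of placements by a factor $1+O(1/n)$. The sum therefore factorises. The patterns of the rare pieces sum to $\E\prod_jg_{H_j^\circ}(G_{i_j})+o(1)$.

For the abundant pieces, note that $\Psi_{i,H}$ is the Wick product of the variables $\Aut(T)^{1/2}Z_{i,T}$, one for each abundant component of $H$. The mean of a product of Wick products is the sum, over all pairings with no pair inside a single Wick product, of the product of the covariances of the pairs~\cite[Theorem~3.12]{J97}. This is the limit of the sum over matchings obtained above.\qed

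\end{document}
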